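\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Boundedness of Fano pairs by averaging]
{Boundedness of Fano pairs with alpha-invariants and volumes bounded below:
a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Chen's theorem that the $d$-dimensional klt Fano
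pairs $(X,B)$ with hyperstandard coefficients and
$\alpha(X,B)^{d-1+\delta}(-(K_X+B))^d>\theta$ are log bounded. The Cartier
index of $K_X+B$ is bounded directly, by averaging a singular divisor over the
Galois group of an index one cover. For $\delta\leq1$ the proof uses only
vanishing theorems, their classical consequences, and bend and break. For
$\delta>1$ it also uses an upper bound for $\alpha(X,B)$, which we deduce from
Birkar's theorem on complements.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, uncountable and of
characteristic zero.

Klt Fano varieties of a given dimension $d\geq2$ become bounded only under an
additional hypothesis. By Birkar's solution of the Borisov--Alexeev--Borisov
(BAB) conjecture \cite{Bir21}, a positive lower bound for the log discrepancies
is enough. Jiang \cite{Jia20} proved that a positive lower bound for
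$\alpha(X)^d(-K_X)^d$ is also enough, and asked whether the exponent of
$\alpha(X)$ can be lowered. Chen answered this question, and allowed a boundary,
in the following theorem. Our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.4]{Che18}}]\label{main}
Let $d$ be a positive integer, let $\theta,\delta>0$ be real numbers, and let
$\mathscr{R}\subset[0,1]\cap\bQ$ be finite. Consider the klt Fano pairs $(X,B)$
such that
\begin{enumerate}
\item $X$ has dimension $d$,
\item $B$ has coefficients in $\Phi(\mathscr{R})$,
\item $\alpha(X,B)^{d-1+\delta}(-(K_X+B))^d>\theta$.
\end{enumerate}
These pairs are log bounded.
\end{thm}

Chen's proof goes through effective birationality, bounded birational models,
two applications of boundedness of complements, boundedness of exceptional
pairs \cite{Bir19}, and boundedness of log Calabi--Yau pairs \cite{HX15}. For
the exponent $d$, that is $\delta=1$, two shorter routes are known, each
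resting on a deep theorem. Li, Liu and Xu \cite[Corollary 6.14]{LLX20} bound
log discrepancies by normalized volumes and then apply BAB. Xu and Zhuang
\cite[Theorem 1.5 and Remark 1.6]{XZ21} bound the Cartier index and then apply
\cite{HMX14}. Their index bound comes from the finite degree formula for
normalized volumes, which they deduce from the existence \cite{Blu18} and the
uniqueness of the minimizing valuation.

Like Xu and Zhuang, we bound the Cartier index.

\begin{thm}\label{index}
Let $(X,B)$ be a projective klt pair of dimension $d$ with coefficients in
$\Phi(\mathscr{R})$, and let $p$ be a positive integer with
$p\mathscr{R}\subset\bZ$. Let $x\in X$ be a closed point, and let $r$ be the
least positive integer such that $rp(K_X+B)$ is Cartier near $x$. Then every
nef and big $\bQ$-Cartier $\bQ$-divisor $H$ satisfies
\[
r\cdot\lct((X,B),|H|_{\bQ})^d\,H^d\leq d^{2d}.
\]
\end{thm}

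The method of \cite{XZ21} yields such a bound with the better constant $d^d$,
so what is new here is the proof. An index one cover multiplies the volume of
$H$ by $r$. It therefore carries a divisor which is very singular at the point
over $x$. The difficulty is that this divisor need not be Galois invariant. Xu
and Zhuang obtain invariance from the uniqueness of the minimizer. We take the
average of the conjugates instead, and show that this costs at most a factor
$d$, however large the group is.

\begin{prop}\label{average}
Let $(Y,C)$ be a pair of dimension $d$, let $y\in Y$ be a closed point, and let
$D_1,\dots,D_r$ be effective $\bQ$-Cartier $\bQ$-divisors. If none of the pairs
$(Y,C+D_i)$ is klt at $y$, then neither is
\[
\Big(Y,\ C+\frac dr\,(D_1+\dots+D_r)\Big).
\]
\end{prop}

The proof consists of a Koszul complex and a trace. The coordinate hyperplanes
of $\mathbb{A}^d$ show that the factor $d$ is optimal.

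To lower the exponent of $\alpha$ we need the inequality of
\cite[Theorem 1.7]{Che18}. We prove it, with an explicit constant, by counting
sections along a rational curve.

\begin{thm}\label{volume}
Let $(X,B)$ be a projective klt pair of dimension $d$, let $H$ be a nef and big
$\bQ$-Cartier $\bQ$-divisor, and let $\tau>0$ be such that $-(K_X+B)-\tau H$ is
pseudo-effective. Then
\[
\lct((X,B),|H|_{\bQ})^{d-1}\,\tau\,H^d\leq 2d^{d+1}.
\]
\end{thm}

\begin{remark}
For $\delta\leq1$, the range of Jiang's theorem and of his question, the proof
of Theorem \ref{main} quotes four classical results: Kawamata--Viehweg
vanishing, klt inversion of adjunction, Koll\'ar's effective base point
freeness and the Miyaoka--Mori theorem. It uses no minimal model program,
normalized volumes, complements or ACC theorems, and no earlier boundedness
theorem for Fano varieties. All of its constants are effective.

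Taking $\delta>1$ admits further pairs only when $\alpha(X,B)>1$. For these
Chen quotes the boundedness of exceptional pairs from \cite{Bir19}. We also
depend on \cite{Bir19} at this one point, to bound $\alpha(X,B)$ from above
(Lemma \ref{upper}), and we do not know how to avoid this.
\end{remark}

\begin{remark}
The same argument produces a klt complement of bounded index for weak Fano
pairs. This recovers the other boundedness statement of \cite{Che18}; see
Corollary \ref{weak}.
\end{remark}

\medskip
\noindent\textbf{Acknowledgments}. The closest earlier work is \cite{XZ21},
from which we take the plan of bounding the index on a local cover. The Koszul
argument is the proof of Skoda's theorem by Ein and Lazarsfeld \cite{EL99},
\cite[\S9.6]{Laz04}. The use of traces follows the description of multiplier
ideals by alterations due to Blickle, Schwede and Tucker \cite{BST15};
alterations that make a $\bQ$-divisor principal are also used to study
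thresholds in \cite{RS26}. Lemma \ref{point} is the limiting argument of
Angehrn and Siu, in the form of \cite[Theorem 6.7.1]{Kol97}. The count in the
proof of Theorem \ref{volume} is that of \cite[Lemma 3.1]{Jia20}, applied to
rational curves instead of non-klt centres. In positive characteristic, Luo
\cite{Luo26} has recently proved effective boundedness for the Frobenius
analogue of $\alpha$, by means of the $F$-signature.

\section{Preliminaries}

Our terminology is that of \cite{KM98}.

\subsection{Pairs and singularities}
A \emph{pair} $(Y,C)$ is a normal variety $Y$, not necessarily projective, with
an effective $\bQ$-divisor $C$ such that $K_Y+C$ is $\bQ$-Cartier. We write
$a(E,Y,C)$ for the \emph{log} discrepancy of a prime divisor $E$ over $Y$, also
when $C$ is not effective. A pair is \emph{not klt at $y$} if some $E$ with
$a(E,Y,C)\leq0$ has $y$ in its centre. Such points form a closed set. Blowing
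up shows that this set contains every subvariety $W$ which meets the smooth
locus $Y_{\rm sm}$ and has $\mult_WC\geq\operatorname{codim}W>0$.

Let $\mu\colon Z\to Y$ be a proper, surjective, generically finite morphism of
normal varieties. Define $K_Z$ and $K_Y$ by the same rational form, and write
$K_Z+C_Z=\mu^*(K_Y+C)$. Up to scaling, divisorial valuations restrict and
extend to divisorial valuations. If $\ord_{E'}|_{k(Y)}=e\cdot\ord_E$, the
Hurwitz formula gives
\begin{equation}\label{hurwitz}
a(E',Z,C_Z)=e\cdot a(E,Y,C);
\end{equation}
see the proof of \cite[Proposition 5.20]{KM98}.

We need the following cases of Kawamata--Viehweg vanishing and of inversion of
adjunction.

\begin{thm}[{\cite[Theorem 1-2-3]{KMM87}}]\label{kv}
Let $\mu\colon Z\to Y$ be projective and generically finite, with $Z$ smooth
and $Y$ affine. If $Q$ is a $\mu$-nef $\bQ$-divisor whose fractional part has
simple normal crossing support, then $H^i(Z,K_Z+\lceil Q\rceil)=0$ for $i>0$.
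\end{thm}

\begin{thm}[{\cite[Theorem 5.50]{KM98}}]\label{inv}
Let $(Y,C)$ be a pair, and let $S\not\subset\Supp C$ be a normal prime Cartier
divisor. If $(S,C|_S)$ is klt at a point, then so is $(Y,C)$.
\end{thm}

\subsection{Fano pairs and $\alpha$-invariants}
Let $(X,B)$ be a projective klt pair and $H$ a nef and big $\bQ$-Cartier
$\bQ$-divisor. The threshold $\lct((X,B),|H|_{\bQ})$ is the supremum of the
numbers $t\geq0$ such that $(X,B+tD)$ is lc for all effective $D\sim_{\bQ}H$.
We use it only through the implication
\begin{equation}\label{lct}
0\leq\Delta\sim_{\bQ}tH,\quad (X,B+\Delta)\text{ not klt}
\quad\Longrightarrow\quad \lct((X,B),|H|_{\bQ})\leq t .
\end{equation}
The pair is \emph{Fano} if $-(K_X+B)$ is ample, and \emph{weak Fano} if
$-(K_X+B)$ is nef and big. In both cases
$\alpha(X,B)=\lct((X,B),|-(K_X+B)|_{\bQ})$.

\subsection{Bounded pairs}\label{bounded}
A set of projective pairs $(X,B)$ is \emph{log bounded} if the couples
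$(X,\Supp B)$ all occur as fibres of one projective family over a base of
finite type. In dimension $d$ it suffices to find on each $X$ a very ample
divisor $A$ with $A^d$ and $(\Supp B)\cdot A^{d-1}$ uniformly bounded. Indeed,
$h^0(X,A)\leq A^d+d$, and reduced equidimensional subschemes of bounded degree
in a fixed projective space form a bounded family. The divisor $A$ will come
from effective base point freeness.

\begin{thm}[{\cite[Theorem 1.1 and Lemma 1.2]{Kol93}}]\label{bpf}
For each $d$ there is an explicit integer $c\geq2$ with the following property.
Let $(X,B)$ be a projective klt pair of dimension $d$, and let $M$ be a nef
Cartier divisor with $M-(K_X+B)$ nef and big. Then $|cM|$ is base point free,
and it is very ample if $M$ is ample.
\end{thm}

\subsection{Volumes}
If $H$ is nef and big on a projective variety of dimension $d$, then
$h^0(mH)=H^dm^d/d!+O(m^{d-1})$ as $m$ runs through the positive integers with
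$mH$ Cartier. A large volume gives a singular divisor at any prescribed point.

\begin{lem}\label{point}
Let $Y$ be a normal projective variety of dimension $d$, and let $H$ be a nef
and big $\bQ$-Cartier $\bQ$-divisor with $H^d>d^d$. Let $(V,C)$ be a pair with
$V$ open in $Y$, and let $y\in V$ be a closed point. Then there is an effective
$D\sim_{\bQ}H$ such that $(V,C+D|_V)$ is not klt at $y$.
\end{lem}

\begin{proof}
Choose $m$ with $mH$ Cartier and $h^0(mH)>\binom{dm+d-1}{d}$. Then
\[
\Sigma=\{(z,G)\in Y_{\rm sm}\times|mH| : \mult_zG\geq dm\}
\]
maps onto $Y_{\rm sm}$. As $|mH|$ is projective, the closure of $\Sigma$ in
$Y\times|mH|$ contains a point $(y,G_0)$. Choose a smooth pointed curve $(T,0)$
and a morphism $t\mapsto(z_t,G_t)$ from $T$ to $V\times|mH|$ which sends $0$ to
$(y,G_0)$ and $T\setminus\{0\}$ into $\Sigma$.

The $G_t$ form a Cartier divisor $\mathcal{G}$ on $V\times T$. It has
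multiplicity at least $dm$ along the curve $\{(z_t,t)\}$, which has codimension
$d$ and meets the smooth locus. Hence
$(V\times T,\,C\times T+\frac1m\mathcal{G})$ is not klt at $(y,0)$. By Theorem
\ref{inv} with $S=V\times\{0\}$, we can take $D=\frac1mG_0$.
\end{proof}

\subsection{Rational curves}
We use bend and break in the form given by Miyaoka and Mori.

\begin{thm}[{\cite{MM86}, \cite[Theorem II.5.8]{Kol96}}]\label{mm}
Let $X$ be a normal projective variety of dimension $d$, let $H$ be a nef
$\bQ$-Cartier $\bQ$-divisor, and let $\Gamma\subset X_{\rm sm}$ be a smooth
projective curve with $-K_X\cdot\Gamma>0$. Then every point of $\Gamma$ lies on
a rational curve of $H$-degree at most
$2d\,(H\cdot\Gamma)/(-K_X\cdot\Gamma)$.
\end{thm}

\subsection{Hyperstandard multiplicities and complements}
For a finite set $\mathscr{R}\subset[0,1]\cap\bQ$, put
$\Phi(\mathscr{R})=\{1-\rho/m : \rho\in\mathscr{R},\ m\in\bZ_{>0}\}$. Fix a
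positive integer $p$ with $p\mathscr{R}\subset\bZ$. If $B$ has coefficients in
$\Phi(\mathscr{R})$, then for every prime divisor $P$ we can write
\begin{equation}\label{coeff}
\mult_PB=1-\frac{\rho}{m},\qquad
m\in\bZ_{>0},\quad \rho\in[0,1]\cap\tfrac1p\bZ .
\end{equation}
(If $P$ is not a component of $B$, take $\rho=m=1$.) The next two statements
are needed only when $\delta>1$.

\begin{thm}[{\cite[Theorem 1.7]{Bir19}}]\label{compl}
There is a positive integer $n=n(d,\mathscr{R})$ such that every klt weak Fano
pair $(X,B)$ of dimension $d$ with coefficients in $\Phi(\mathscr{R})$ admits a
divisor $B^+\geq B$ with $(X,B^+)$ lc and $n(K_X+B^+)\sim0$.
\end{thm}

\begin{lem}\label{upper}
Every pair as in Theorem \ref{compl} has $\alpha(X,B)\leq np$.
\end{lem}

\begin{proof}
The effective divisor $B^+-B\sim_{\bQ}-(K_X+B)$ has a component $P$. In the
notation of \eqref{coeff}, its coefficient is a positive multiple of $1/(npm)$.
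So $P$ has coefficient at least $1$ in $B+np(B^+-B)$, and \eqref{lct} applies.
\end{proof}

\section{Proofs of Theorems}

We begin with the averaging statement, then prove the two inequalities, and
finally combine them.

\begin{proof}[Proof of Proposition \ref{average}]
Suppose the conclusion fails. After shrinking $Y$ around $y$, we may assume
that $Y$ is affine, that $(Y,C+\frac dr\sum D_i)$ is klt, and that a multiple
of each $D_i$ is principal. Adjoin roots of the equations of these multiples to
$k(Y)$, normalize $Y$ in the resulting Galois extension, and take a log
resolution. This gives a projective, generically finite morphism
$\mu\colon Z\to Y$ with $Z$ smooth, regular functions $g_1,\dots,g_r$ on $Z$,
and an effective divisor $F$, such that
\[
\dv(g_i)=\mu^*D_i,\qquad (g_1,\dots,g_r)\,\OO_Z=\OO_Z(-F),
\]
and such that $C_Z=\mu^*(K_Y+C)-K_Z$ has simple normal crossing support. Put
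$N=\lceil-C_Z\rceil$.

By \eqref{hurwitz}, all coefficients of $C_Z+\frac dr\sum\mu^*D_i$ are less
than $1$. Since $F\leq\mu^*D_i$ for every $i$, the same is true of $C_Z+dF$.
Thus $N-dF\geq0$, that is, $1\in H^0(Z,N-dF)$.

The $g_i$ generate $\OO_Z(-F)$, so their Koszul complex
\[
\cdots\to\mathcal{K}_2\to\mathcal{K}_1
\xrightarrow{(g_1,\dots,g_r)}\mathcal{K}_0\to0,
\qquad
\mathcal{K}_j=\OO_Z\big(N-(d-j)F\big)^{\oplus\binom rj},
\]
is exact. We have $H^{j-1}(Z,\mathcal{K}_j)=0$ for all $j\geq2$. For $j\leq d$
this is Theorem \ref{kv} with $Q=-\mu^*(K_Y+C)-(d-j)F$, which is $\mu$-nef
because $\OO_Z(-F)$ is globally generated. For $j>d$ it holds because $Y$ is
affine and the fibres of $\mu$ have dimension less than $d$. Hence
$H^0(\mathcal{K}_1)\to H^0(\mathcal{K}_0)$ is surjective, and
\begin{equation}\label{one}
1=g_1h_1+\dots+g_rh_r,\qquad h_i\in H^0(Z,N-(d-1)F)\subset H^0(Z,N).
\end{equation}

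Let $\Tr\colon k(Z)\to k(Y)$ be the trace. We claim that each $\Tr(g_ih_i)$ is
a regular function vanishing at $y$. This contradicts \eqref{one}, because
$\Tr(1)=\deg\mu\neq0$.

To prove the claim we may assume that $u=g_ih_i$ is not zero. Then
\[
C_Z+\mu^*D_i-\dv(u)=C_Z-\dv(h_i)\leq C_Z+N=\{C_Z\},
\]
and $(Z,\{C_Z\})$ is klt. So every prime divisor $E'$ over $Z$ satisfies
\[
\ord_{E'}(u)>-a(E',Z,C_Z+\mu^*D_i).
\]
Let $E$ be a prime divisor over $Y$. By \eqref{hurwitz}, every extension $w$ of
$\ord_E$ to $k(Z)$ satisfies $w(u)>-a(E,Y,C+D_i)$. As $\Tr(u)$ is the sum of
the conjugates of $u$, it follows that
\[
\ord_E(\Tr u)>-a(E,Y,C+D_i).
\]
If $E$ is a divisor on $Y$, the right side is at least $-1$. Hence $\Tr(u)$ has
no poles and is regular. By hypothesis, the right side is at least $0$ for some
$E$ whose centre contains $y$. Hence $\Tr(u)$ vanishes at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
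Put $M=p(K_X+B)$, and write $rM=\dv(f)$ on an affine neighbourhood $U$ of $x$.
If $f^i=g^r$ with $g\in k(X)$, then $iM=\dv(g)$ on $U$, which is impossible for
$0<i<r$. So adjoining $\varphi=f^{1/r}$ to $k(X)$ gives a cyclic extension of
degree $r$. Let $\pi\colon Y\to X$ be the normalization of $X$ in this
extension, put $V=\pi^{-1}(U)$, and write $K_V+C=\pi^*(K_X+B)|_V$. We check two
standard properties of this cover.

First, $\pi^{-1}(x)$ is a single point $y$. Indeed, every regular function on
$V$ is a sum of regular eigenfunctions $g\varphi^i$ with $g\in k(X)$ and
$0\leq i<r$. For $i>0$, the regular function $(g\varphi^i)^r=g^rf^i$ on $U$
vanishes at $x$, since otherwise $iM=-\dv(g)$ near $x$. So the regular
functions on the affine variety $V$ are constant on $\pi^{-1}(x)$.

Second, $C$ is effective. Let $P$ be a prime divisor on $U$, with $\rho$ and
$m$ as in \eqref{coeff}. The ramification index $e=r/\gcd(r,\ord_Pf)$ over $P$
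is the denominator of $\mult_PM$, so it divides $m$. By \eqref{hurwitz}, the
divisors above $P$ have coefficient $1-e\rho/m\geq0$ in $C$.

Now let $t>d\,(rH^d)^{-1/d}$ be rational, so that $(t\pi^*H)^d=t^drH^d>d^d$.
Lemma \ref{point} gives an effective $D\sim_{\bQ}t\pi^*H$ such that $(V,C+D)$
is not klt at $y$. The Galois group fixes $y$ and $C$, so each of the $r$
conjugates $\sigma^*D$ has the same property. Put $\Delta=\frac dr\pi_*D$. Then
\[
\Delta\sim_{\bQ}dtH,\qquad \pi^*\Delta=\frac dr\sum_\sigma\sigma^*D .
\]
By Proposition \ref{average}, $(V,C+\pi^*\Delta)$ is not klt. By
\eqref{hurwitz}, neither is $(X,B+\Delta)$. Hence
$\lct((X,B),|H|_{\bQ})\leq dt$ by \eqref{lct}. Letting $t$ decrease to
$d\,(rH^d)^{-1/d}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Put $\lambda=\lct((X,B),|H|_{\bQ})$. If $d=1$, then
$\tau\deg H\leq-\deg K_X\leq2$. So we may assume $d\geq2$ and $\lambda>0$.

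A general complete intersection curve $\Gamma$ of very ample divisors is
smooth, lies in $X_{\rm sm}$, and satisfies
\[
-K_X\cdot\Gamma\geq-(K_X+B)\cdot\Gamma\geq\tau H\cdot\Gamma>0 .
\]
By Theorem \ref{mm}, a general point of $X$ lies on a rational curve of
$H$-degree at most $2d/\tau$. Since $\operatorname{Hom}(\bP^1,X)$ has countably
many components and $k$ is uncountable, there is a dominant family
$\psi\colon\bP^1\times T\to X$ of such curves, with $T$ a smooth variety. At a
general point $(s,t)$, the image $x=\psi(s,t)$ lies in $X_{\rm sm}$, and the
differential of $\psi$ is surjective and is non-zero along $\bP^1$. Replacing
$T$ by a general smooth locally closed subvariety of dimension $d-1$ through
$t$, we may assume that $\psi$ is \'etale at $(s,t)$. Let $\mathcal{I}$ be the
ideal sheaf of $\bP^1\times\{t\}$.

Let $mH$ be Cartier and put $l=\lfloor dm/\lambda\rfloor+1$. No $G\in|mH|$ has
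$\mult_xG\geq l$, since otherwise $(X,B+\frac dlG)$ is not klt and \eqref{lct}
gives $\lambda\leq dm/l<\lambda$. Therefore the map
\[
H^0(X,mH)\longrightarrow
H^0\big(\bP^1\times T,\ \psi^*\OO_X(mH)\otimes\OO/\mathcal{I}^l\big)
\]
is injective. The curve $\bP^1\times\{t\}$ has trivial normal bundle of rank
$d-1$. So the sheaf on the right is an iterated extension of
$\binom{l+d-2}{d-1}$ line bundles on $\bP^1$, each of degree at most
$2dm/\tau$. Thus
\[
h^0(X,mH)\leq\Big(\frac{2dm}{\tau}+1\Big)\binom{l+d-2}{d-1}.
\]
Multiplying by $d!/m^d$ and letting $m\to\infty$ gives
$H^d\leq\frac{2d^2}{\tau}\big(\frac d\lambda\big)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $L=-(K_X+B)$ and $\alpha=\alpha(X,B)$. Theorem \ref{volume} with $H=L$
and $\tau=1$ gives $\alpha^{d-1}L^d\leq2d^{d+1}$. Together with condition (3),
this yields
\[
\alpha>\alpha_0:=\Big(\frac{\theta}{2d^{d+1}}\Big)^{1/\delta},
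\qquad L^d\leq2d^{d+1}\alpha_0^{1-d}.
\]
Using (3) again, and Lemma \ref{upper} if $\delta>1$, we get
\[
\alpha^dL^d>\theta\alpha^{1-\delta}\geq\eta:=
\begin{cases}
\theta\,\alpha_0^{1-\delta}&\text{if }\delta\leq1,\\
\theta\,(np)^{1-\delta}&\text{if }\delta>1.
\end{cases}
\]
By Theorem \ref{index}, the Cartier index of $pL$ at every closed point is at
most $d^{2d}/\eta$. Hence
\begin{equation}\label{cartier}
IL\text{ is Cartier, where }I=p\cdot\lceil d^{2d}/\eta\rceil!\,.
\end{equation}
The integer $I$ depends only on $d$, $\theta$, $\delta$ and $\mathscr{R}$.

By Theorem \ref{bpf}, $A=cIL$ is very ample, and its degree $A^d=(cI)^dL^d$ is
bounded. Adjunction on a general curve section of $X$ gives
$(K_X+(d-1)A)\cdot A^{d-1}\geq-2$. Since $IB$ is integral and $L$ is ample,
\[
\tfrac1I(\Supp B)\cdot A^{d-1}\leq B\cdot A^{d-1}
\leq-K_X\cdot A^{d-1}\leq(d-1)A^d+2 .
\]
By \S\ref{bounded}, the pairs are log bounded.
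\end{proof}

For weak Fano pairs we finish as Chen does, with
\cite[Theorem 1.3]{HX15}. It states that the projective klt pairs $(X,\Theta)$
of dimension $d$ with $K_X+\Theta\equiv0$, with $\Theta$ big, and with
coefficients in a fixed DCC set of rational numbers are log bounded.

\begin{cor}\label{weak}
There is a positive integer $q=q(d,\theta,\delta,\mathscr{R})$ such that every
klt weak Fano pair $(X,B)$ satisfying conditions (1)--(3) of Theorem \ref{main}
admits a divisor $\Theta\geq B$ with $(X,\Theta)$ klt and $q(K_X+\Theta)\sim0$.
In particular, these pairs are log bounded.
\end{cor}

\begin{proof}
The proof of \eqref{cartier} used only that $L$ is nef and big. Put
$q=cI\geq2$. By Theorem \ref{bpf}, $|qL|$ is base point free. For a general
member $G$, the divisor $\Theta=B+\frac1qG$ has the required properties, by
Bertini's theorem on a log resolution. It is big and has coefficients in
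$\frac1q\bZ\cap[0,1]$, so \cite[Theorem 1.3]{HX15} applies.
\end{proof}

This contains \cite[Theorem 3.6]{Che18}, whose hypotheses are
$\alpha(X,B)>\theta$ and $(-(K_X+B))^d>\theta$. They imply (3) with $\delta=1$
and with $\theta^{d+1}$ in place of $\theta$, so Theorem \ref{compl} is not
needed for that statement.

\end{document}
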